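\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1.} {\em #2.}}

\title[On the topological types of real polynomials in two variables]{On the topological types\\ of real polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions on $\R^2$ with finitely many critical points are topologically equivalent to a polynomial. No properness is assumed. The answer is a finite combinatorial condition on the values that the function takes along the circle at infinity. If the critical points have finite Milnor number, the same condition characterizes smooth equivalence to a polynomial.
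\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Two functions $f,g:\R^n\to\R$ are \emph{topologically equivalent} if $g=f\circ h$ for some homeomorphism $h$ of $\R^n$. They are \emph{smoothly equivalent} if $h$ can be chosen to be a $C^\infty$ diffeomorphism. The problem of deciding which functions are equivalent to a polynomial goes back to Thom \cite{th}, who solved it for $n=1$. Shiota \cite{sh} proved for $n\neq4,5$ that a \emph{proper} smooth function with finitely many critical points, all of finite Milnor number, is smoothly equivalent to a polynomial. Polynomials of bounded degree have finitely many topological types \cite{fk}, and we refer to \cite{eh} for a survey of the classification problem.

Polynomials in two variables need not be proper, and their level curves may change topology at a regular value, as happens for $xy^2+y$ and $(xy-1)^2+x^2$ at $0$. Tib\u ar--Zaharia \cite{tz} and Coste--de la Puente \cite{cp} showed how to detect such changes for a given polynomial. Restrictions on the branches at infinity of the level curves are also used in the study of the real Jacobian conjecture, see for instance \cite{bgfo}. As far as we know, it has remained open which non-proper functions do come from polynomials. We answer this for functions on the plane with finitely many critical points.

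\subsection{Main result}
We say that a $C^\infty$ function $f:\R^2\to\R$ is \emph{tame} if:
\begin{itemize}
\item it has finitely many critical points, and near each of them, say $p$, it satisfies $|\nabla f(x)|\geq|x-p|^\kappa$ for some $\kappa$;
\item it is semialgebraic outside a compact set.
\end{itemize}
The inequality holds if $f$ is analytic or has finite Milnor number at $p$. All polynomials and Nash functions with finitely many critical points are tame, so no topological type of such a polynomial is lost by considering only tame functions.

Let $f$ be tame and unbounded. The unbounded half-branches of its level curves are cyclically ordered. If there are any, their values trace a piecewise monotone loop in $[-\infty,+\infty]$, which we call the \emph{contour} of $f$ (see \ref{ends}). An \emph{excursion} is a maximal open arc on which the contour is finite. Its \emph{profile} is the sequence
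$$
(\pm\infty,c_1,\ldots,c_k,\pm\infty),\qquad k\geq0,
$$
formed by its initial value, its successive local extrema and its final value. A proper function has no excursions.

A \emph{chord diagram} is a finite cyclically ordered set divided into pairs. It is \emph{analytic} \cite{gs} if it comes from a germ of real analytic plane curve, by pairing the two halves of each real branch.

\begin{defn}\label{adm}
A division of the excursions into pairs is \emph{admissible} if its chord diagram is analytic and each pair is of one of the following types:
\begin{itemize}
\item[(I)] the two profiles are equal, possibly after reversing one of them;
\item[(II)] both profiles are palindromes, and their middle terms are equal.
\end{itemize}
The empty pairing is admissible.
\end{defn}

\begin{thm}\label{main}
A tame function $f:\R^2\to\R$ is topologically equivalent to a polynomial if and only if it is unbounded and its excursions have an admissible pairing. In that case the polynomial can be chosen with finitely many critical points. If in addition all critical points of $f$ have finite Milnor number, then $f$ is smoothly equivalent to a polynomial.
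\end{thm}

The condition can be checked by hand. The \emph{interlace graph} of a chord diagram has one vertex for each chord and one edge for each two chords that cross. Ghys and Simon \cite{gs} proved that a diagram is analytic if and only if this graph has no induced house, gem, domino or cycle of length $\geq5$.

\begin{cor}\label{cor}
Let $f$ be a tame function.
\begin{itemize}
\item[(i)] If $f$ coincides outside a compact set with a polynomial, it is topologically equivalent to a polynomial.
\item[(ii)] The same holds if $f$ is unbounded and no excursion has a local extremum.
\end{itemize}
\end{cor}

Indeed, the condition in Theorem \ref{main} only involves the germ of $f$ at infinity. In (ii) the excursions are alternately increasing and decreasing, so their number is even, and we may pair them like the halves of a family of concurrent lines.

\subsection{Method of proof and organization of the article}
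For the necessity we truncate the Puiseux expansion of a level curve to a Laurent polynomial arc and compare the two halves of this arc. For the sufficiency we use:
\begin{itemize}
\item a classification of germs at infinity by the ends of their level curves;
\item a real algebraic curve with the prescribed chord diagram, along which there are many bounded polynomials;
\item a family of model functions whose excursions take place in tubes around that curve.
\end{itemize}
As in the proper case, one approximates on a disc and dominates the error outside by terms of high degree. No domination is possible along an excursion, where the function stays bounded. There we make the error small on the curve itself, and then we shrink the tubes.

Section \ref{s2} contains the first two tools. Necessity is proved in Section \ref{s3} and sufficiency in Section \ref{s4}. Section \ref{s5} presents some examples.

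\section{Preliminaries}\label{s2}

We write $(r,\theta)$ for polar coordinates and $\rho:=1+x^2+y^2$. The functions $\xi:=x/\rho$ and $\eta:=y/\rho$ are analytic coordinates at the point $\infty$ of the sphere $\R^2\cup\{\infty\}$. In these coordinates $1/\rho$ is analytic and vanishes at $\infty$. Two standard facts are used repeatedly.
\begin{itemize}
\item A positive continuous semialgebraic function on $\{r\geq R\}$ lies between $r^{-K}$ and $r^K$ for some $K$ and all large $r$ \cite[\S2.6]{bcr}.
\item \emph{Finite determinacy} \cite{to}. A reduced analytic germ $g$ in two variables has at most an isolated critical point. Each analytic germ that agrees with $g$ to high enough order is obtained from $g$ by a change of coordinates that is tangent to the identity to any prescribed order. In particular, the half-branches of its zero set are placed like those of $g$ with respect to finitely many other given analytic arcs.
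\end{itemize}

\subsection{Ends, sectors and the contour}\label{ends}
Let $f$ be smooth, semialgebraic and without critical points outside a compact set. An \emph{end} of $f$ with \emph{value} $c$ is the germ at infinity of an unbounded half-branch of $f^{-1}(c)$. Each end is a graph $\theta=\theta(r)$, so the ends are cyclically ordered. A topological equivalence induces a bijection of ends that preserves their values, and preserves or reverses their order.

Near infinity the set $\{\partial_\theta f=0\}$ consists of finitely many such graphs and regions between them. Along each of these pieces $f$ has a limit in $[-\infty,+\infty]$. These limits, together with $\pm\infty$, are the \emph{limit values}. Choose a finite set $\Sigma\subset\R$ that contains the finite limit values and is such that each component of $\R\setminus\Sigma$ has at most one limit value among its endpoints. The ends with value in $\Sigma$ are the \emph{cuts}. For large $R$ they divide $\{r\geq R\}$ into closed \emph{sectors}. Off its two cuts, each sector is mapped by $f$ into one component $I$ of $\R\setminus\Sigma$.

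Let $J\subset I$ be a compact interval. For $R_J$ large, $(f,r)$ is a trivial covering over $J\times[R_J,\infty)$. The number $\nu$ of its sheets in a given sector does not depend on $J$. Between two consecutive sheets, the restriction of $f$ to a large circle has a local extremum whose value tends to an endpoint of $I$, and this endpoint is a limit value. Hence $\nu\leq2$, and each sector is of one of three kinds:
\begin{itemize}
\item a \emph{strip}: $\nu=1$ and the values of the cuts are the two endpoints of $I$;
\item a \emph{hyperbolic sector}: $\nu=0$, both cuts have the same value $c$, and $f\to c$ at infinity in the sector;
\item an \emph{elliptic sector}: $\nu=2$, both cuts have the same value $c$, and the values of the ends go from $c$ towards the other endpoint $c'$ of $I$ and back.
\end{itemize}
The same argument shows that if there are no cuts, there are no ends. Then $f$ has a limit at infinity, so it is either bounded near infinity or proper.

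Assume that $f$ is unbounded and has ends. The \emph{contour} is the loop obtained by traversing $\overline I$ once for each strip, and from $c$ to $c'$ and back for each elliptic sector. Hyperbolic sectors contribute nothing. Up to parametrization, the contour is determined by the order and the values of the ends, even if finitely many ends are discarded.

Each end lies over a point of the contour. The \emph{multiplicity} of a point with finite value is the number of ends over it. It equals $1$ with finitely many exceptions. As $f-c$ changes sign across each end of value $c$, the multiplicity is even at the local extrema and odd elsewhere. The contour and the multiplicities determine the ordered set of ends with their values.

\subsection{Classification of germs at infinity}
The next result is a version for functions of the classical decomposition of a planar flow into sectors.

\begin{prop}\label{germs}
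Let $f,g$ be as in \emph{\ref{ends}} and unbounded near infinity. Assume either that both tend to $+\infty$, or that both tend to $-\infty$, or that they have ends and there is a bijection between their ends that preserves values and cyclic order. Then there is a diffeomorphism $h$ of $\R^2$ such that $g\circ h=f$ outside a compact set.
\end{prop}
\begin{proof}
By the smooth Schoenflies theorem it is enough to construct $h$ between neighborhoods of infinity. In the first two cases it is provided by Ehresmann's theorem.

In the last case, take the same $\Sigma$ for $f$ and $g$. Corresponding sectors are of the same kind and have the same interval $I$. For strips and elliptic sectors this is read from the ends. For hyperbolic sectors it follows from the change of sign across the cuts, because not all sectors are hyperbolic. Consider the flow of the unit vector field obtained by rotating the gradient through a right angle. On corresponding cuts the flows of $f$ and $g$ are both outgoing or both incoming. Notice that no sector contains a closed level curve.

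In an elliptic sector, the level set of a value $c''\in I$ close to $c'$ misses the circle $r=R$ and has two ends, so it is a single line. We add such values to $\Sigma$ and enlarge $R$. Now the two cuts of each elliptic sector are the ends of one level line, and the adjacent sectors are strips.

At a far point of each cut choose a short arc transverse to the level curves. For the two cuts of an elliptic sector, let the second arc be the image of the first under the flow for a large time $T$, the same for $f$ and $g$. Near the far part of each cut, the flow time from the arc and the value of the function are coordinates. We define $h$ on each sector so that it is the identity in these coordinates near the cuts.

\emph{Strips.} If $c''\in I$ is close to an endpoint, its level set in the sector has one boundary point and one end. Hence it is a half-line, and it meets the chosen arc. Over the remaining compact part of $I$ we have the sheet of the covering $(f,r)$. Interpolating along the flow, we extend the two arcs to a smooth section over $\overline I$ whose points lie on the half-lines that carry the ends. Its flow identifies $[0,\infty)\times\overline I$ with a closed subset of the sector with bounded complement. Let $h$ be the identity in these coordinates.

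\emph{Elliptic sectors.} The region beyond the bounding level line is a union of level lines, one for each value in $I\cup\{c\}$. A section that starts with the first arc identifies it with $\R\times(I\cup\{c\})$. Again let $h$ be the identity.

\emph{Hyperbolic sectors.} For $c''\in I$ close to $c$, the level set has two boundary points and no ends, so it is a compact arc. Its segment between the two transverse arcs has length $\ell(c'')$, which tends to $\infty$ as $c''\to c$. Together with the cuts, these segments cover the sector up to a bounded set. Let $\ell'(c'')$ be the corresponding length for $g$. Define $h$ by a smooth family of diffeomorphisms $[0,\ell]\to[0,\ell']$ that are isometries within distance $\frac14\min(\ell,\ell')$ of each endpoint.

These maps fit together to the required diffeomorphism.
\end{proof}

\subsection{A curve with prescribed chord diagram}\label{curve}
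Fix a non-empty analytic chord diagram. It is realized at $\infty$ by real branches with irreducible equations $g_i(\xi,\eta)$. By finite determinacy we may take the $g_i$ to be polynomials. For large $l$ put
$$
G_i:=\rho^{\,l}g_i(x/\rho,y/\rho)+1\in\R[x,y],\qquad G:=\prod_iG_i.
$$
As $G_i/\rho^{\,l}$ agrees with $g_i$ to high order, the zero set of $G_i$ near infinity is a single real branch $\Gamma_i$, along which $\nabla G_i\neq0$. These branches are disjoint and have the given diagram. We write $\Gamma$ for their union. In addition,
\begin{equation}\label{unit}
G=1-\rho e\quad\text{for some }e\in\R[x,y].
\end{equation}

Let $\Rr$ be the ring of rational functions whose denominator has a compact real zero set. Each rational function $p/q$ on $\Gamma_i$ is the restriction of $pq/(q^2+G_i^2)\in\Rr$. Since the functions $\prod_{j\neq i}G_j^2/\sum_k\prod_{j\neq k}G_j^2$ belong to $\Rr$, the restrictions of an element of $\Rr$ to the different branches can be prescribed independently. On each $\Gamma_i$ we fix a rational function $t$ that is a local parameter at infinity. The two halves of $\Gamma_i$ are $t>0$ and $t<0$.

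By \eqref{unit} the polynomial $e$ equals $1/\rho$ on $\Gamma$. This gives the following approximation lemma. The abundance of bounded polynomials on curves with non-real points at infinity is also exploited in \cite{sc}.

\begin{lem}\label{approx}
Let $R$ be large and let $\psi$ be a smooth function on $\R^2$ that coincides with an element of $\Rr$ for $r\geq R$. Fix $B,k$ and a closed disc $D$. There are polynomials $q$, arbitrarily $C^k$-close to $\psi$ on $D$ and with the same $k$-jets as $\psi$ at finitely many given points of $D$, such that
$$
|q-\psi|+\Big|\frac{d}{dr}(q-\psi)\Big|\leq r^{-B}\quad\text{along }\Gamma\cap\{r\geq R\}.
$$
\end{lem}
\begin{proof}
The image of $\R[[\xi,\eta]]$ in $\prod_i\R[[t]]$ contains all tuples of high enough order. Multiplying by powers of $\rho$, we see that $\R[x,y,1/\rho]$ is dense in $\prod_i\R((t))$. By \eqref{unit} so is $\R[x,y]$. After subtracting a polynomial we may therefore assume that $\psi$ and $d\psi/dr$ are $o(r^{-B})$ along $\Gamma$. Cutting $\psi$ off far outside $D$, we are reduced to the case of compact support, with the bound $\frac12r^{-B}$.

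The polynomial $w:=e^2+G^2$ is positive on $\R^2$ and equals $\rho^{-2}$ on $\Gamma$. The map $\iota:=(wx,wy,w)$ embeds $\R^2$ as a closed submanifold of the open upper half-space. Along $\Gamma$ both $\iota$ and $d\iota/dr$ are bounded. Choose an integer $n\geq B$ and write $\psi=w^n\cdot(\Psi\circ\iota)$, with $\Psi$ smooth and compactly supported on $\R^3$. Approximate $\Psi$ by a polynomial $\Pi$ in the $C^{k+1}$ norm on a ball containing $\iota(D\cup\Gamma)$, keeping the required jets. Then $q:=w^n\cdot(\Pi\circ\iota)$ has the stated properties.
\end{proof}

\section{The contour of a polynomial}\label{s3}

Polynomial parametrizations of asymptotic values are a basic tool in Jelonek's work \cite{je}. For the replacement of a real arc at infinity by a Laurent polynomial arc, see also \cite[\S2.5]{fu}. Here we need to compare what happens along the two halves of such an arc.

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
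Let $f$ be topologically equivalent to a polynomial $P$. Then $P$ is not constant, so $f$ is unbounded. The contour of $f$ can be read from the ends of $P$. After a linear change of coordinates we assume $\deg_yP=\deg P$. Each end then has the form $x=\epsilon X$, $y=\zeta(X)$, $X\to+\infty$, where $\epsilon=\pm1$ and $\zeta$ is a real Puiseux series in decreasing powers of $X$.

Fix an end with value $c$, and write
$$
P(\epsilon X,\zeta+w)=c+\sum_{j\geq1}A_j(X)w^j,\qquad\beta:=\min_{A_j\neq0}\Big(-\frac{\deg A_j}{j}\Big).
$$
Let $\zeta_0$ be the finite sum of the terms of $\zeta$ with exponent $>\beta$. Then
$$
\varphi_+(v):=\lim_{X\to+\infty}P(\epsilon X,\zeta_0+vX^\beta)
$$
is a non-constant polynomial. The arcs $x=\epsilon X$, $y=\zeta_0+O(X^\beta)$ form an interval $\Delta$ in the cyclic order, and every end in $\Delta$ leads to the same $\beta$ and $\zeta_0$. If $c''$ is not a critical value of $\varphi_+$, the ends in $\Delta$ with value $c''$ correspond to the real roots of $\varphi_+-c''$, and this correspondence is monotone in $v$. As $\varphi_+$ is infinite at $\pm\infty$, the ends in $\Delta$ form exactly one excursion, whose profile is that of $\varphi_+$ up to reversal.

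Let $m$ be the least common denominator of the exponents of $\zeta_0$, with $m=1$ if $\zeta_0=0$. Substituting $X^{1/m}=1/t$ we obtain a primitive Laurent polynomial arc
$$
\gamma(t):=(\epsilon t^{-m},y_0(t)),
$$
which is defined for both signs of $t$. Write $P(\epsilon t^{-m},y_0(t)+w)=\sum_{j\geq0}p_j(t)w^j$ and put $\lambda:=-m\beta$. Then $\ord p_j\geq-j\lambda$ for all $j$. If $j\lambda\in\Z$, let $a_j$ be the coefficient of $t^{-j\lambda}$ in $p_j$. We get
\begin{equation}\label{pm}
\varphi_\pm(v):=\lim_{t\to0^\pm}P(\epsilon t^{-m},y_0(t)+v|t|^\lambda)=\sum_{j\lambda\in\Z}(\pm1)^{j\lambda}a_jv^j.
\end{equation}
So $\varphi_-$ is not constant either, and the half $t<0$ of $\gamma$ determines an interval $\Delta'$ of the same kind, with the same exponent $\beta$.

We have $\Delta'\neq\Delta$. If $m$ is odd, the sign of $x$ changes with that of $t$. If $m$ is even, $y_0$ contains an odd power of $t$, so one of the terms of $\zeta_0$ changes sign. Starting from $\Delta'$ we recover $\gamma$ and $\Delta$. Thus the excursions are divided into pairs. The chord diagram is that of the union of the branches $\gamma$ at $\infty$, so it is analytic.

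Finally, write $\lambda=p/q$ in lowest terms. Only multiples $j$ of $q$ occur in \eqref{pm}. If $q$ is odd, then $\varphi_-(v)=\varphi_+((-1)^pv)$ and the pair has type (I). If $q$ is even, then $\varphi_+$ and $\varphi_-$ are even polynomials with the same value at $0$, and the pair has type (II).
\end{proof}

\section{Construction of a polynomial of given topological type}\label{s4}

Let $f$ be tame and unbounded, with an admissible pairing. We first assume that there are excursions. The small changes for proper $f$ are indicated at the end of Step 1 in \ref{suff}.

Take the curve $\Gamma$ of \ref{curve} for the diagram of the pairing, so that its half-branches correspond in cyclic order to the excursions. Each region between two consecutive half-branches corresponds to a passage of the contour through $+\infty$ or $-\infty$. Let $\sigma$ be $+1$ or $-1$ on that region accordingly. We orient each excursion in the direction in which $G$ increases across the corresponding half-branch.

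\subsection{A model for one pair of excursions}

\begin{lem}\label{model}
For each branch $\Gamma_i$ there is a polynomial $F_i(t,S)$ of degree $m_i\geq2$ in $S$, whose leading coefficient $\alpha_i$ is a monomial in $t$, such that:
\begin{itemize}
\item[(i)] $F_i$ has no critical points with $t\neq0$ small;
\item[(ii)] the half-branches of level curves of $F_i$ along which $t\to0^+$, ordered by $S$, reproduce with their values the ends of the excursion assigned to the half $t>0$ of $\Gamma_i$, and likewise for $t\to0^-$;
\item[(iii)] on both sides of both halves of $\Gamma_i$, the sign of $\alpha_iG^{m_i}$ is $\sigma$.
\end{itemize}
\end{lem}
\begin{proof}
We introduce two monomials $Z,Y$, and coordinates $(v,\tau)$ with $\tau>0$ on each half-plane $\epsilon t>0$, where $\epsilon=\pm1$.

For type (I), let $Y:=t$ and let $Z$ be either $S$ or $tS$. The second choice reverses the order only for $t<0$. We may therefore choose $Z$ so that the two profiles agree when both are read with $Z$ increasing. The coordinates are given by $t=\epsilon\tau$ and $Z=v$. We identify both excursions with the $Z$-line, in such a way that their values agree.

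For type (II), let $Z:=tS^2$ and $Y:=tS$. The coordinates are given by $t=\epsilon\tau^2$ and $S=v/\tau$, so $Z=\epsilon v^2$ and $Y=\epsilon v\tau$. We fold the excursion for $t>0$ at its middle point onto $\{Z\geq0\}$, and the other one onto $\{Z\leq0\}$.

In both cases the contour induces a continuous, piecewise strictly monotone function $\varphi_0(Z)$ that is infinite at $\pm\infty$. Over each $z\in\R$ lie two points of the contour. They are distinguished by the sign of $Y$, except for $z=0$ in type (II), where they are distinguished by the sign of $t$. Let $n_+(z)$ and $n_-(z)$ be their multiplicities. Choose a finite non-empty set of points $z_k$ that includes all $z$ with $(n_+,n_-)\neq(1,1)$. It includes the local extrema of $\varphi_0$, and the point $0$ in type (II).

Write $n_+(z_k)=2a+\delta$ and $n_-(z_k)=2b+\delta$ with $\delta\in\{0,1\}$. Put $W:=Z-z_k$ and
$$
Q_k:=W^\delta(W^2+Y^2)\prod_{l=1}^a(W^2-lY)\prod_{l=1}^b(W^2+lY).
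$$
For $z_k=0$ in type (II) we have $\delta=0$, and we put instead
$$
Q_k:=\prod_{l=1}^{s}(Z+lt)\prod_{l=1}^a(Z-lt^2)\prod_{l=1}^b(Z+lt^2),
$$
where $s\in\{1,2\}$ is such that $s+a+b$ is even exactly when $\varphi_0$ has an extremum at $0$. In all cases:
\begin{itemize}
\item $Q_k$ is a polynomial in $(v,\tau)$ that restricts on $\tau=0$ to $(Z-z_k)^{d_k}$, where $d_k$ is even exactly when $\varphi_0$ has an extremum at $z_k$;
\item at each of the two points of $\tau=0$ over $z_k$ the germ of $Q_k$ is reduced, and the number of its half-branches in $\tau>0$ is the multiplicity of the corresponding point of the contour.
\end{itemize}

There is a polynomial $\varphi(Z)$, with the same intervals of increase and decrease as $\varphi_0$, such that
$$
\varphi(z_k)=\varphi_0(z_k),\qquad\varphi'=\pm p\cdot\prod_k(Z-z_k)^{d_k-1},\qquad p>0\text{ on }\R
$$
(compare \cite{th}). Indeed, as $p$ runs over the positive polynomials, the vectors of integrals of $|\varphi'|$ between consecutive points $z_k$ form a convex cone. By Weierstrass' theorem this cone is dense in the positive orthant, so it contains the open orthant.

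Write $\varphi-\varphi(z_k)=(Z-z_k)^{d_k}u_k(Z)$, where $u_k(z_k)\neq0$. Let $N$ be large. Choose polynomials $E_k(Z)$ that are congruent to $1$ modulo $(Z-z_k)^N$ and to $0$ modulo $(Z-z_l)^N$ for $l\neq k$. Put
$$
F_i:=\varphi+\sum_kE_ku_k\big(Q_k-(Z-z_k)^{d_k}\big)+\veps\,\chi,\qquad\chi:=\pm Z^n\prod_k(Z-z_k)^N.
$$
Here $n$ is so large that $\chi$ has higher degree in $S$ than the other terms. The sign and the parity of $n$ are chosen so that $\chi$ has the sign of $\varphi$ at $\pm\infty$. The quotient $\chi'/\varphi'$ is continuous on $\R$ and positive near $\pm\infty$. So for small $\veps>0$ the restriction $\varphi+\veps\chi$ of $F_i$ to $\tau=0$ has the same monotonicity and the same critical points as $\varphi$.

The leading coefficient of $F_i$ in $v$ is constant. Hence for large $|v|$, uniformly in small $\tau$, the function $|F_i|$ is large and $\partial_vF_i\neq0$. At a point of $\tau=0$ that is not over any $z_k$ we have $\partial_vF_i\neq0$, so exactly one level half-branch arrives there. At a point over $z_k$,
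$$
F_i-\varphi_0(z_k)=u_kQ_k+O(|Z-z_k|^N),
$$
and finite determinacy applies. This proves (i) and (ii). The leading term of $F_i$ in $S$ is that of $\veps\chi$, whose signs are the initial and final values of the two excursions. This proves (iii).
\end{proof}

\subsection{Proof of the sufficiency in Theorem \ref{main}}\label{suff}
We divide the argument into five steps.

\step{Step 1}{A family of global models}
By Lemma \ref{model}(iii), $\sigma$ changes sign across the halves of $\Gamma_j$ exactly when $m_j$ is odd. So there is a product $U_i:=\pm\prod_{j\neq i}G_j^{n_{ij}}$, with $n_{ij}\in\{1,2\}$, such that $U_iG^{m_i}$ has sign $\sigma$ off $\Gamma$ near infinity. The function $\alpha_i/U_i$ is positive on both halves of $\Gamma_i$. Extend it to an element of $\Rr$, and add $\rho^KG_i^2$ with $K$ large to make it positive near infinity. Multiplying by $U_i$ we obtain $\beta_i\in\Rr$ such that, near infinity,
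\begin{equation}\label{beta}
\beta_i=\alpha_i\text{ on }\Gamma_i,\qquad\beta_i=0\text{ on }\Gamma_j\ (j\neq i),\qquad\sigma\beta_iG^{m_i}>0\text{ off }\Gamma.
\end{equation}
In particular $\sum_i|\beta_i|>0$ near infinity. Next choose $a,e_{ij}\in\Rr$ such that the polynomial in $S$
\begin{equation}\label{bj}
a+\sum_{j\geq1}b_jS^j:=a+\sum_i\beta_i\Big(S^{m_i}+\sum_{0<j<m_i}e_{ij}S^j\Big)
\end{equation}
restricts to $F_i(t,S)$ on each $\Gamma_i$. Let $\widehat G$ be the product of $G$ and the square of a common denominator of the $b_j$ with compact zero set. Then all $b_j\widehat G^j$ are polynomials.

Given an integer $L$, a positive smooth radial function $\mu$ and a smooth function $\psi$, we set
$$
S:=\frac{\rho^L\widehat G}{\mu},\qquad P_{\mu,\psi}:=\psi+\sum_{j\geq1}b_jS^j.
$$
This function is smooth wherever $\mu$ and $\psi$ are defined. \emph{It is a polynomial if $1/\mu$ and $\psi$ are polynomials.}

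Write $\|\psi\|:=|\psi|+|\nabla\psi|+|\nabla^2\psi|$, and fix $K_0\geq2$ such that $\|a\|\leq\frac14r^{K_0}$ near infinity. The exponent $B\geq0$ below will be fixed in Step 2. We say that $(\mu,\psi)$ is \emph{controlled} on $\{r\geq R\}$ if the following hold there:
\begin{itemize}
\item[(C1)] $0<\mu\leq1$ and $-1\leq\mu'\leq0$, where $\mu':=d\mu/dr$;
\item[(C2)] $(\mu+|\mu'|)\,\|\psi\|\leq r^{K_0}$;
\item[(C3)] $|\psi-a|+|\frac d{dr}(\psi-a)|\leq r^{-B}$ along $\Gamma$.
\end{itemize}

If $f$ is proper, we take $\Gamma=\varnothing$, $\widehat G=1$, $a=0$ and $P_{\mu,\psi}:=\psi+\sigma S^2$, where $\sigma$ is the sign of $f$ near infinity. In what follows there are then no tubes, inequality \eqref{psi} is immediate from (C2), and Lemma \ref{approx} is replaced by Weierstrass' theorem.

\step{Step 2}{Estimates for controlled pairs}
We claim that there are $K_1,K_2,B,L,R_0$ with the following property. \emph{Let $R\geq R_0$, let $(\mu,\psi)$ be controlled on $\{r\geq R\}$, and put $P:=P_{\mu,\psi}$. Then on $\{r\geq R\}$:}
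\begin{itemize}
\item[(a)] \emph{Where $|S|\geq\frac12r^{K_1}$, we have $\sigma P\geq r$ and $dP\neq0$.}
\item[(b)] \emph{The set $\{|S|\leq r^{K_1}\}$ is a disjoint union of tubes, one around each half-branch of $\Gamma$. On each tube $(r,S)$ are coordinates, with full range $|S|\leq r^{K_1}$. If the tube surrounds a half of $\Gamma_i$, then in these coordinates}
$$
P=F_i(t(r),S)+E,\qquad|\nabla F_i|\geq r^{-K_2},\qquad|E|+|\nabla E|\leq3r^{-K_2-1}.
$$
\end{itemize}
In particular $P$ has no critical points in $\{r\geq R\}$.

In the proof, $K$ denotes various exponents that do not depend on $B,L,\mu,\psi$. All inequalities are meant for $r\geq R_0$, where $R_0$ is chosen last. For a point $x$, let $\bar x$ be a nearest point of $\Gamma$ on the same circle, and let $w$ be the angle from $\bar x$ to $x$. The zeros of $\widehat G$ on large circles are simple. Hence $|\widehat G|\geq r^{-K}|w|$, that is,
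\begin{equation}\label{w}
|w|\leq\mu\,r^{K-2L}|S|.
\end{equation}

\emph{Proof of} (a). There is a smooth vector field $V$ near infinity such that
$$
Vr=r,\qquad|V|+|\nabla V|\leq r^K,\qquad V\log|\widehat G|\text{ and }V\log|\beta_i|\text{ are bounded}.
$$
To construct it, blow up the sphere at real points over $\infty$ until $r^2$, $\widehat G$ and the $\beta_i$ are locally monomials times units. Near each real point over $\infty$, some local coordinate $u$ appears in $r^2$ with a negative exponent. There the field $u\partial_u/(u\partial_u\log r)$ has the required properties. A partition of unity on the blown-up surface gives $V$, which is tangent to $\Gamma$.

By (C3) and this tangency, $|\psi|+|V\psi|\leq r^K$ at $\bar x$. The mean value theorem on the circle, (C2) and \eqref{w} give
\begin{equation}\label{psi}
|\psi|+|V\psi|\leq r^K(1+|S|).
\end{equation}
As $\mu'\leq0$, for large $L$ we have $\ell:=V\log|S|\geq L$. Suppose $|S|\geq\frac12r^{K_1}$ with $K_1$ large. Then the $i$th summand on the right of \eqref{bj} equals $\beta_iS^{m_i}(1+\delta_i)$, where $|\delta_i|\leq1/r$ and $|V\delta_i|\leq\ell/r$. By \eqref{beta}, this summand and its derivative along $V$ both have sign $\sigma$ and absolute value at least $\frac12|\beta_iS^{m_i}|$. Since $m_i\geq2$,
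$$
\sum_i|\beta_iS^{m_i}|\geq r^{-K}S^2.
$$
Comparing with \eqref{psi}, we get $\sigma P\geq r$ and $\sigma VP>0$ if $K_1$ is large enough. We fix such a $K_1$. It does not depend on $B$ or $L$.

\emph{Proof of} (b). By Lemma \ref{model}(i), the semialgebraic function $F_i(t(r),S)$ has no critical points for large $r$. So its gradient is at least $r^{-K_2}$ on $\{|S|\leq r^{K_1}\}$ for some $K_2\geq0$. Fix $B:=K_2+1$.

We have $|\partial_\theta\widehat G|\geq r^{-K}$ for $|w|\leq r^{-K}$, if $K$ is large. Together with \eqref{w}, this gives the tubes and their coordinates for large $L$. On a tube $w=\omega(r,\mu S\rho^{-L})$, where $\omega(r,\cdot)$ is the local inverse of $\widehat G$ on the circle. It satisfies $\omega(r,0)=0$, and its derivatives of order $\leq2$ are bounded by $r^K$. Therefore
\begin{equation}\label{dw}
|w|+|\partial_Sw|+|\partial_rw|\leq(\mu+|\mu'|)\,r^{K-2L}.
\end{equation}
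Now
$$
E=(\psi-a)(\bar x)+\big(\psi(x)-\psi(\bar x)\big)+\sum_{j\geq1}\big(b_j(x)-b_j(\bar x)\big)S^j.
$$
The first term is estimated by (C3). By \eqref{dw} and (C2), the other terms and their first derivatives in $(r,S)$ are at most $r^{K-2L}$. We fix $L$ large, and then $R_0$. This proves the claim.

\step{Step 3}{Comparison of $f$ with a model}
The pair $(1,a)$ is controlled. By (a), all ends of $P_{1,a}$ lie in the tubes. On a tube consider the family $F_i+uE$ for $u\in[0,1]$, and the vector field
$$
\partial_u-E\,\frac{\nabla(F_i+uE)}{|\nabla(F_i+uE)|^2}.
$$
It annihilates $F_i+uE$, and it is bounded by (b). By (a), $|F_i+uE|\geq r-1$ where $|S|\geq\frac12r^{K_1}$. So its flow is defined for all $u$, in both directions, on the far part of each level set. It gives a bijection between the ends of $F_i$ and those of $P_{1,a}$ in the tube, which preserves their order and their values. By Lemma \ref{model}(ii), the ends of $P_{1,a}$ reproduce those of $f$.

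By Proposition \ref{germs}, after composing $f$ with a diffeomorphism we may assume that $f=P_{1,a}$ for $r\geq R$, where $R\geq R_0$. We may also assume that all critical points of $f$ lie on the circle $r=1$. The function
$$
\psi_0:=f-\sum_{j\geq1}b_j(\rho^L\widehat G)^j
$$
is smooth on $\R^2$, it equals $a$ for $r\geq R$, and $f=P_{1,\psi_0}$.

\step{Step 4}{Choice of the polynomial}
Fix an integer $k\geq2$ that exceeds all the exponents $\kappa$ of $f$. For parameters $R_1>R$ and $N>k$ put
$$
z:=\frac{r^2-1}{R_1^2},\qquad H:=1+z^{k+1}+z^{k+2}+\cdots+z^N\in\R[x,y],\qquad\mu_1:=\frac1H.
$$
The $k$-jet of $H-1$ vanishes on $r=1$. As $R_1\to\infty$, we have $H\to1$ in the $C^{k+1}$ norm on $\{r\leq R+1\}$, uniformly in $N$.

Let $H_0:=1+z+\cdots+z^N$. For $z\geq0$ we have $H_0\leq(k+1)H$ and
$$
0\leq\frac{dH}{dz}\leq\frac{dH_0}{dz}\leq H_0^2\leq(k+1)^2H^2.
$$
So $\mu_1$ satisfies (C1) on $R\leq r\leq2R_1$ if $R_1$ is large, whatever $N$ is. For $r\geq2R_1$ we have $z\geq3$, $H\geq z^N$ and $dH/dz\leq NH/z$. Hence
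\begin{equation}\label{mu}
\mu_1+|\mu_1'|\leq(N+1)z^{-N}\qquad\text{for }r\geq2R_1.
\end{equation}

We make three choices in this order. First we fix $R_1$ large. Then we choose by Lemma \ref{approx} a polynomial $q$ that satisfies (C3), has the same $k$-jets as $\psi_0$ at the critical points of $f$, and is very close to $\psi_0$ in the $C^{k+1}$ norm on $\{r\leq2R_1\}$. Finally we take $N$ so large that, by \eqref{mu}, the pair $(\mu_1,q)$ satisfies (C1) and (C2) also for $r\geq2R_1$.

For $u\in[0,1]$ the pairs
$$
\big(1-u+u\mu_1,\ \psi_0\big)\qquad\text{and}\qquad\big(\mu_1,\ (1-u)\psi_0+uq\big)
$$
are controlled on $\{r\geq R\}$. They define two smooth families of functions on $\R^2$, which together join $f$ to the polynomial $P_{\mu_1,q}$. All their members are as close to $f$ as we wish in the $C^{k+1}$ norm on $\{r\leq R+1\}$, and have the same $k$-jets as $f$ at its critical points.

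\step{Step 5}{Triviality of the two families}
Let $P_u$ be either family. We construct a vector field $\partial_u+W$ on $\R^2\times[0,1]$ that annihilates $P_u$, by patching three local solutions with a partition of unity.

On $\{r<R+1\}$ take $W:=-\partial_uP_u\,\nabla P_u/|\nabla P_u|^2$, as in the proof of the Kuiper--Kuo theorem \cite{ku}. Near a critical point $p$ of $f$ we have $|\nabla P_u|\geq\frac12|x-p|^\kappa$ and $\partial_uP_u=O(|x-p|^{k+1})$. Away from these points $\nabla P_u\neq0$. So $W$ is smooth off the critical points and $W=O(|x-p|)$ near $p$. Its flow is continuous and fixes $p$.

On $\{r>R,\ |S|>\frac12r^{K_1}\}$ take any smooth solution. One exists by (a).

On the open tubes use the coordinates $(r,S,u)$ and the field
$$
\partial_u-\partial_uE\,\frac{\nabla P_u}{|\nabla P_u|^2}.
$$
Here $\partial_uE=O(r^{-K_2-1})$. For the second family this holds because $E$ is affine in $u$. For the first family $\psi_0=a$ on the tubes and $|\partial_uw|\leq r^{K-2L}$, so it follows from the formula for $E$, provided $L$ was taken large enough in Step 2. By (b), the $r$-component of this field is bounded.

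Along a trajectory of the patched field, $P_u$ has a constant value $c$. By (a), whenever $r>\max(R+1,|c|)$ the trajectory meets only the third region, where $dr/du$ is bounded. Thus no trajectory escapes to infinity, in either direction. The flow from $u=0$ to $u=1$ is a homeomorphism $h$ of $\R^2$ with $P_1\circ h=P_0$. Consequently $f$ is topologically equivalent to the polynomial $P_{\mu_1,q}$, which has the same critical points as $f$.

Suppose finally that the Milnor numbers are finite. At each critical point, let $\mathfrak m$ be the maximal ideal and $\mathfrak J$ the Jacobian ideal of $f$, and choose $k$ so that $\mathfrak m^k\subset\mathfrak m\mathfrak J$. By Nakayama's lemma the partial derivatives of $P_u$ generate $\mathfrak J$, smoothly in $u$. As $\partial_uP_u\in\mathfrak m^{k+1}$, the equation $WP_u=-\partial_uP_u$ has a smooth local solution that vanishes at the critical point. With this choice $h$ is a diffeomorphism. The proof of Theorem \ref{main} is complete.\qed

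\section{Examples and questions}\label{s5}

Both types of pairs in Definition \ref{adm} occur in low degree.

\begin{examples}
(i) The polynomial $(xy-1)^2+x^2$ tends to $(v-1)^2$ along $x=v/y$ as $y\to\pm\infty$. It has two excursions, both with profile $(+\infty,0,+\infty)$.

(ii) The polynomial $xy^2+y$ has two monotone excursions, which form a pair of type (I). Along $y=v|x|^{-1/2}$ it tends to $\pm v^2$ as $x\to\pm\infty$. This gives two more excursions, with profiles $(+\infty,0,+\infty)$ and $(-\infty,0,-\infty)$. They form a pair of type (II) that is not of type (I).

(iii) The Nash function $x+\sqrt{1+x^2}+y^2$ has no critical points and exactly one excursion. So it is not topologically equivalent to a polynomial.
\end{examples}

The next example shows that the cyclic order of the excursions matters.

\begin{example}
Let $c_1,\ldots,c_{10}>0$. Let $D(\theta)\geq0$ be a trigonometric polynomial whose successive local extrema are $0,1/c_1,0,1/c_2,\ldots,0,1/c_{10}$. The function
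$$
f:=\frac1{D(\theta)+r^{-2}}
$$
is semialgebraic and has $\partial_rf>0$. Extend it from a neighborhood of infinity to a Morse function on $\R^2$. The extension is tame, and its excursions have profiles $(+\infty,c_j,+\infty)$. Consider the two sequences
$$
(1,2,3,4,5,1,2,3,4,5)\qquad\text{and}\qquad(1,5,2,1,3,2,4,3,5,4).
$$
In both cases the only pairing into pairs of types (I) and (II) joins equal values. The first diagram is that of five concurrent lines, so $f$ is smoothly equivalent to a polynomial. The interlace graph of the second is a cycle of length $5$. By \cite{gs} this diagram is not analytic, so $f$ is not even topologically equivalent to a polynomial.
\end{example}

The argument of Section \ref{s3} applies to every non-constant polynomial, but the construction in Section \ref{s4} needs isolated critical points. It also gives no useful bound on the degree.

\begin{question}
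Which semialgebraic functions on $\R^2$ with curves of local extrema are topologically equivalent to polynomials?
\end{question}

\begin{question}
How does the least degree of a polynomial that realizes a given topological type grow with the combinatorial size of that type?
\end{question}

\end{document}
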